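\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Sharp matrix inequalities]{On some sharp matrix inequalities and their optimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen bounded the measures of $n$ sets of $n\times n$ matrices by the supremum of the determinant on their sum, and asked for the best constant. We find this constant and all the optimisers, which are images of the unit ball of the nuclear norm. For any number of summands we find the exact range of exponents for which such an inequality holds, and the exact range in which nuclear balls are optimal. We also prove a sharp functional inequality for two summands, which gives the constant in Gressman's determinantal isodiametric inequality asymptotically.
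\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and Preliminaries}

Throughout, $n\ge2$, $\M$ is the space of real $n\times n$ matrices, and $|E|$ is the Lebesgue measure of $E$. For sets $E_j\subset\M$ put
$$\Delta(E_1,\dots,E_k)=\sup_{A_j\in E_j}|\det(A_1+\dots+A_k)|.$$
The singular values of $A$ are $s_1(A)\ge\dots\ge s_n(A)$, and
$$\N=\{A\in\M:\ s_1(A)+\dots+s_n(A)\le1\}$$
is the unit ball of the nuclear norm. By the AM--GM inequality, $|\det A|\le n^{-n}$ on $\N$, with equality exactly when $nA\in O(n)$.

A set or function on $\M$ is \emph{bi-invariant} if it is invariant under $A\mapsto UAV$ for all $U,V\in O(n)$. Let $W=\{a\in\R^n:a_1>\dots>a_n>0\}$. For bi-invariant $f\ge0$ we have the standard formula
\begin{equation}\label{svd}
\int_\M f=\int_W f(\diag a)\,d\mu(a),\qquad d\mu=\kappa_n\prod_{i<l}(a_i^2-a_l^2)\,da,
\end{equation}
with $\kappa_n=2^n\pi^{n(n+1)/2}\prod_{i=1}^n\Gamma(i/2)^{-2}$. In particular
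$$|\N|=\frac1{(n^2)!}\int_We^{-(a_1+\dots+a_n)}\,d\mu(a),$$
which is $\pi^2/4$ for $n=2$ and $23\pi^4/15120$ for $n=3$. We also need the normalising constant of the matrix $t$-distribution \cite[Chapter 4]{GN}: for $t\ge0$,
\begin{equation}\label{hua}
h_n(t):=\int_\M\det(I+A^TA)^{-n-t}\,dA=\pi^{n^2/2}\prod_{i=1}^n\frac{\Gamma(t+\frac i2)}{\Gamma(t+\frac{n+i}2)}.
\end{equation}
We write $h_n=h_n(0)$.

The Pr\'ekopa--Leindler inequality states that if $0<t<1$ and $f,g,h\ge0$ are measurable functions on $\R^d$ with $h((1-t)x+ty)\ge f(x)^{1-t}g(y)^t$ for all $x,y$, then $\int h\ge(\int f)^{1-t}(\int g)^t$. Dubuc \cite{Dubuc} proved that if equality holds and the integrals are positive and finite, then
\begin{equation}\label{dubuc}
f(x)=c\,h(x-z)\quad\text{a.e., for some } c>0,\ z\in\R^d.
\end{equation}

\subsection{The inequalities of Christ, Chen and Gressman}

Christ \cite{Christ} showed that a symmetric compact convex set $E\subset\M$ contains a matrix with $|\det A|\gtrsim_n|E|^{1/n}$, and that for general $E$ one can find such a matrix among bounded integer combinations of elements of $E$. The main theorem of Chen \cite{Chen} strengthens this to
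\begin{equation}\label{chen}
\prod_{j=1}^n|E_j|^{1/n^2}\le\mathcal C_n\,\Delta(E_1,\dots,E_n)
\end{equation}
for measurable sets of finite measure. It has two consequences:
\begin{align}
|\lambda_1\cdots\lambda_n|\,|E|^{1/n}&\le\mathcal A_n\,\Delta(\lambda_1E,\dots,\lambda_nE)&&(\lambda_j\in\R\setminus\{0\}),\label{chenA}\\
|K|^{1/n}&\le\mathcal B_n\sup_{A\in K}|\det A|&&(K\text{ compact and convex}).\label{chenB}
\end{align}
Chen showed by examples with $n=2$ that \eqref{chenB} needs convexity and is not optimised by Euclidean balls, and posed the problem of finding the best constants $\mathcal A_n,\mathcal B_n,\mathcal C_n$ \cite[Remarks 3]{Chen}. Later Gressman \cite[Section 1.2, Example 2]{Gressman} proved that for a single set two matrices suffice:
\begin{equation}\label{gress}
|E|\le\mathcal G_n\sup_{A,A'\in E}|\det(A-A')|^n.
\end{equation}
His constant is not explicit. To our knowledge none of these four best constants has been determined before.

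\subsection{Our Results}

Let $k\ge2$, let $\theta_1,\dots,\theta_k>0$ have sum $1$, and put $\theta^*=\max_j\theta_j$. Let $C(\theta)\in(0,\infty]$ be the least constant such that
\begin{equation}\label{main}
\prod_{j=1}^k|E_j|^{\theta_j/n}\le C(\theta)\,\Delta(E_1,\dots,E_k)
\end{equation}
for all measurable $E_j\subset\M$ of positive finite measure. When $C(\theta)<\infty$, an \emph{optimiser} is a tuple of such sets giving equality.

\begin{mainthm}
\begin{enumerate}
\item[(i)] $C(\theta)$ is finite if and only if $\theta^*\le n/(2n-1)$.
\item[(ii)] If $\theta^*\le1/n$, then
$$C(\theta)=|\N|^{1/n}\prod_{j=1}^k(n\theta_j)^{n\theta_j}.$$
If $\theta^*>1/n$, then $C(\theta)$ is strictly larger than this number.
\item[(iii)] If $\theta^*\le1/n$, then $(E_j)$ is an optimiser if and only if there are $P,Q\in\mathrm{GL}_n(\R)$ and $T_j\in\M$ with $\sum T_j=0$ such that each $E_j$ is a subset of full measure of $\theta_jP\N Q+T_j$.
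\item[(iv)] If $\theta^*<n/(2n-1)$, optimisers exist. Every optimiser has, up to null sets, the form $E_j=PG_jQ+T_j$, with $P,Q,T_j$ as in (iii) and $(G_j)$ an optimiser consisting of compact bi-invariant sets.
\end{enumerate}
\end{mainthm}

The case $k=n$, $\theta_j=1/n$ solves Chen's problem.

\begin{corA}
The best constants in \eqref{chen} and \eqref{chenA} are $\mathcal C_n=\mathcal A_n=|\N|^{1/n}$.
\end{corA}

\begin{corB}
The best constant in \eqref{chenB} is $\mathcal B_n=n^n|\N|^{1/n}$. A convex body $K$ gives equality if and only if $K=P\N Q$ with $P,Q\in\mathrm{GL}_n(\R)$.
\end{corB}

Thus $\mathcal A_2=\mathcal C_2=\pi/2$ and $\mathcal B_2=2\pi$. By (ii), two summands fall outside the range of the nuclear ball when $n\ge3$. For two summands there is instead a sharp inequality for functions. It is a matrix analogue of Chen's inequality with kernel $|x-y|$ in \cite[Theorem 4.1]{Chen2}.

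\begin{thmC}
For $0<p<\infty$ and nonnegative $f,g\in L^p(\M)$,
\begin{equation}\label{func}
\|f\|_p\|g\|_p\le h_n^{2/p}\sup_{A,B\in\M}f(A)g(B)|\det(A+B)|^{2n/p}.
\end{equation}
Equality holds for $f(A)=g(A)=\det(I+A^TA)^{-n/p}$.
\end{thmC}

\begin{corD}
The best constant in \eqref{gress} satisfies
$$\frac{h_n}{e^4(n^2+1)}\le\mathcal G_n\le C(\tfrac12,\tfrac12)^n\le h_n.$$
Hence $\mathcal G_n^{1/n}$ and $C(\frac12,\frac12)$ are both $(1+O(\frac{\log n}n))h_n^{1/n}$. Moreover $\mathcal G_2=\pi^2/4$.
\end{corD}

\noindent{\bf Remarks.}

1. For two summands, (i) says that
$$|E_1|^n|E_2|^{n-1}\lesssim_n\Delta(E_1,E_2)^{n(2n-1)}$$
and that this is the endpoint. Up to constants, (i) contains both \eqref{chen} and \eqref{gress}.

2. We do not find the exact value of $C(\theta)$ for $1/n<\theta^*\le n/(2n-1)$, or of $\mathcal G_n$ for $n\ge3$.

3. As in \cite{Chen}, the starting point is that the determinant is linear in each row and column. We exploit this through fibre symmetrisation, which is due to McMullen \cite{McM} and Bianchi, Gardner and Gronchi \cite{BGG}, and was adapted to matrices in \cite{HLPRY}. Haddad \cite{Haddad} observed that $|\det|$ is convex along these fibres, and symmetrised on both sides by transposing. The use of the Pr\'ekopa--Leindler inequality in logarithmic coordinates is borrowed from Ball's work on the Blaschke--Santal\'o inequality \cite{Ball}; see \cite{KW} for several sets.

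\medskip

Section 2 reduces the inequalities to singular values. Section 3 finds the constants and exponents, and Section 4 finds the optimisers.

\section{Rearrangement inequalities}

Write $A=(x,y)$, where $x$ consists of the first $n-1$ rows of $A$ and $y\in\R^n$ is the last row. Then $\det(x,y)=\nu(x)\cdot y$, where $\nu(x)$ is a vector of cofactors. If $\nu(x)\ne0$, then $\nu(x)^\perp$ is the row space of $x$.

For compact $E\subset\M$ let $E(x)=\{y:(x,y)\in E\}$, and define the compact set $\Sy E$ by
$$(\Sy E)(x)=\tfrac12\big(E(x)-E(x)\big).$$
For a unit vector $u=Ue_n$, with $U\in O(n)$, put $\Sy_uE=U\Sy(U^{-1}E)$ and $R_u=I-2uu^T$. Symmetrisation on the right is $E\mapsto(\Sy_uE^T)^T$. Since $\Sy_uE\subset\frac12(E+R_uE)$, these operations map subsets of a Euclidean ball centred at $0$ to subsets of that ball. Let $\gamma$ be the measure on $\M$ with density $e^{-\operatorname{tr}A^TA}$.

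\begin{lemma}\label{sym}
For compact sets we have $|\Sy_uE|\ge|E|$ and
$$\Delta(\Sy_uE_1,\dots,\Sy_uE_k)\le\Delta(E_1,\dots,E_k).$$
Also $\gamma(\Sy_uE)\ge\gamma(E)$, with equality only if $R_uE=E$ up to a null set.
\end{lemma}

\begin{proof}
We may take $u=e_n$. The first inequality is the Brunn--Minkowski inequality on each fibre. If $y_j,y_j'\in E_j(x_j)$ and $X=\sum x_j$, then
$$\det\Big(X,\sum\tfrac12(y_j-y_j')\Big)=\tfrac12\det\Big(X,\sum y_j\Big)-\tfrac12\det\Big(X,\sum y_j'\Big),$$
which gives the second.

For the third, apply the Pr\'ekopa--Leindler inequality to $e^{-|y|^2}$ restricted to $E(x)$, $-E(x)$ and $(\Sy E)(x)$. Suppose that equality holds on a fibre of positive measure. By \eqref{dubuc}, $e^{-|y|^2}=ce^{-|y-z|^2}$ on a set of positive measure, so $z=0$. Hence $E(x)$ agrees a.e.\ with the symmetric set $(\Sy E)(x)$.
\end{proof}

\begin{theorem}\label{rearr}
Let $E_1,\dots,E_m\subset\M$ be compact sets of positive measure, and let $k\ge1$. There are compact bi-invariant sets $E_i^\#$ with $|E_i^\#|\ge|E_i|$ such that
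$$\Delta(E_{i_1}^\#,\dots,E_{i_k}^\#)\le\Delta(E_{i_1},\dots,E_{i_k})\quad\text{for all } i_1,\dots,i_k.$$
\end{theorem}

\begin{proof}
Fix a closed ball centred at $0$ containing all the $E_i$. Let $\mathcal F$ be the family of $m$-tuples of compact subsets of this ball which satisfy the stated inequalities. In the Hausdorff metric $\Delta$ is continuous, while $|\cdot|$ and $\gamma$ are upper semicontinuous. So $\mathcal F$ is nonempty and compact, and $\sum\gamma(F_i)$ attains its maximum at some $(F_i)\in\mathcal F$.

By Lemma \ref{sym}, $\mathcal F$ is stable under simultaneous symmetrisation on either side. Maximality then gives $R_uF_i=F_i=F_iR_u$ up to null sets, for every $u$. Let $E_i^\#\subset F_i$ be the support of Lebesgue measure restricted to $F_i$. It has the same measure as $F_i$ and is exactly invariant under these reflections, which generate $O(n)$.
\end{proof}

By inner regularity and Theorem \ref{rearr}, $C(\theta)$ can be computed on compact bi-invariant sets. In what follows, products and powers of vectors are taken coordinatewise.

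\begin{lemma}\label{PL}
Let $0<t<1$, and let $F,G,H\ge0$ be measurable on $W$ with $H(a^{1-t}b^t)\ge F(a)^{1-t}G(b)^t$. Then
$$\int H\,d\mu\ge\Big(\int F\,d\mu\Big)^{1-t}\Big(\int G\,d\mu\Big)^t.$$
If $F,G,H$ are characteristic functions of sets of positive finite measure and equality holds, then $F(a)=H(ra)$ a.e.\ for some $r>0$.
\end{lemma}

\begin{proof}
In the coordinates $a_i=e^{x_i}$ the density of $\mu$ is
$$w(x)=\kappa_ne^{\sum x_i}\prod_{i<l}2e^{x_i+x_l}\sinh(x_i-x_l).$$
It is log-concave on $\{x_1>\dots>x_n\}$, so the Pr\'ekopa--Leindler inequality applies. In the case of equality, \eqref{dubuc} gives $w(x)=cw(x-z)$ on a set of positive measure, and hence on $\R^n$ by analyticity. The zero set of $w$ is the union of the hyperplanes $x_i=x_l$, so $z_1=\dots=z_n$. Translation by such a $z$ is a dilation in $a$.
\end{proof}

\section{Matrix inequalities}

For $a^{(1)},\dots,a^{(k)}\in\overline W$, let $\Phi(a^{(1)},\dots,a^{(k)})$ be the maximum of $\det(H_1+\dots+H_k)^{1/n}$ over real symmetric matrices $H_j$ with spectrum $a^{(j)}$.

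\begin{lemma}\label{mix}
If $\theta^*\le1/n$ and $b^{(j)}\in\overline W$, then
$$\Phi(\theta_1b^{(1)},\dots,\theta_kb^{(k)})\ge\frac1n\sum_{m=1}^n\prod_{j=1}^k\big(b_m^{(j)}\big)^{\theta_j}.$$
\end{lemma}

\begin{proof}
First let $k=n$, so that $\theta_j=1/n$. Take $H_j$ diagonal with $i$-th entry $b^{(j)}_{i+j}/n$, indices being read modulo $n$. By H\"older's inequality,
$$\det\Big(\sum_jH_j\Big)^{1/n}=\frac1n\prod_{i=1}^n\Big(\sum_{m=1}^nb_m^{(m-i)}\Big)^{1/n}\ge\frac1n\sum_{m=1}^n\prod_{j=1}^n\big(b_m^{(j)}\big)^{1/n}.$$

For $k>n$ we use a consequence of the solution of Horn's problem by Klyachko and Knutson--Tao \cite[Theorems 1 and 3]{Fulton}: the triples of decreasingly ordered spectra of real symmetric matrices $(H,H',H+H')$ form a convex cone. Applying this to successive partial sums, and conjugating to match them, we see that the spectra of $(H_1,\dots,H_k,\sum H_j)$ also form a convex cone. The geometric mean is concave, so $\Phi$ is concave.

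The vector $n\theta$ lies in the polytope $\{t\in[0,1]^k:\sum t_j=n\}$, whose vertices are the vectors $\chi_J$ with $J$ an $n$-element subset of $\{1,\dots,k\}$. Write $n\theta=\sum_Jp_J\chi_J$ as a convex combination. By concavity and the first case,
$$\Phi(\theta_1b^{(1)},\dots,\theta_kb^{(k)})\ge\frac1n\sum_m\sum_Jp_J\prod_{j\in J}\big(b_m^{(j)}\big)^{1/n}.$$
The AM--GM inequality with weights $p_J$ completes the proof.
\end{proof}

\begin{theorem}\label{inv}
Let $\theta^*\le1/n$, and let $E_j$ be compact bi-invariant sets of positive measure. Then
$$\prod_j|E_j|^{\theta_j/n}\le|\N|^{1/n}\prod_j(n\theta_j)^{n\theta_j}\,\Delta(E_1,\dots,E_k).$$
Equality implies that $E_j=t\theta_j\N$ up to null sets, for some $t>0$.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(E_1,\dots,E_k)$, and put
$$\Sigma_j=\{b\in W:\theta_j\diag b\in E_j\},\qquad\Sigma_0=\Big\{b\in W:\sum_mb_m\le n\Delta^{1/n}\Big\}.$$
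By Lemma \ref{mix}, $\prod_j(b^{(j)})^{\theta_j}\in\Sigma_0$ whenever $b^{(j)}\in\Sigma_j$. Let $\Sigma'$ be the $\sigma$-compact set of products $\prod_{j\ge2}(b^{(j)})^{\theta_j/(1-\theta_1)}$. Repeated use of Lemma \ref{PL} gives
$$\prod_j\mu(\Sigma_j)^{\theta_j}\le\mu(\Sigma_1)^{\theta_1}\mu(\Sigma')^{1-\theta_1}\le\mu(\Sigma_0).$$
By \eqref{svd}, $\mu(\Sigma_j)=\theta_j^{-n^2}|E_j|$ and $\mu(\Sigma_0)=n^{n^2}\Delta^n|\N|$. This is the required inequality.

If equality holds, Lemma \ref{PL} shows that $\Sigma_1$ is a.e.\ a dilate of $\Sigma_0$, and the same applies to every $\Sigma_j$. So $E_j=t_j\theta_j\N$ up to null sets. Since $E_j$ is closed it contains $t_j\theta_j\N$, whence $n\Delta^{1/n}\ge\sum\theta_jt_j$. Equality in the theorem says that $n\Delta^{1/n}=\prod t_j^{\theta_j}$. Therefore all the $t_j$ are equal.
\end{proof}

\begin{proof}[Proof of Main Theorem (ii)]
For any $\theta$, the sets $E_j=\theta_j\N$ have sum $\N$, so $\Delta=n^{-n}$ and they realise the stated constant. If $\theta^*\le1/n$, Theorems \ref{rearr} and \ref{inv} show that no sets do better.

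Suppose that $\theta_1>1/n$, and let $A=\theta_1e_1e_1^T$. We claim that $|\det(A+B)|<n^{-n}$ for all $B\in(1-\theta_1)\N$. Otherwise $A+B=U/n$ with $U\in O(n)$, and
$$1-\theta_1U_{11}=\operatorname{tr}(U^TB)\le1-\theta_1.$$
Thus $Ue_1=e_1$, and $B$ has nuclear norm $\theta_1-\frac1n+\frac{n-1}n>1-\theta_1$, a contradiction. By compactness we can add a small ball about the boundary point $A$ to $E_1$ without increasing $\Delta$. This increases $|E_1|$.
\end{proof}

\begin{proof}[Proof of Main Theorem (i), and of existence in (iv)]
Let the $E_j$ be compact and bi-invariant, of positive measure, with $\Delta\le1$. Put
$$\alpha_r=\max_{A\in E_1}s_1(A)\cdots s_r(A),\qquad\beta_r=\max_{B\in E_2}s_1(B)\cdots s_r(B),$$
and $\alpha_0=\beta_0=1$. Choose nonnegative diagonal matrices in all the sets, with decreasing entries in $E_1$ and increasing entries in $E_2$. This gives
\begin{equation}\label{ab}
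\alpha_r\beta_{n-r}\le1\qquad(0\le r\le n).
\end{equation}
Let $\Pi_\alpha=\alpha_1\cdots\alpha_{n-1}$ and $\Pi_\beta=\beta_1\cdots\beta_{n-1}$. In the coordinates $p_r=a_1\cdots a_r$ we have
$$d\mu\le\kappa_n\prod_ia_i^{2(n-i)}\,da=\kappa_np_1\cdots p_{n-1}\,dp.$$
Hence
\begin{equation}\label{vol}
|E_1|\le\kappa_n\Pi_\alpha^2\alpha_n,\qquad|E_2|\le\kappa_n\Pi_\beta^2\beta_n.
\end{equation}
Since $\beta_r\ge\beta_n^{r/n}$, we have $\beta_n^{n-1}\le\Pi_\beta^2$. By \eqref{ab}, $\alpha_n\le1$ and $\Pi_\alpha\Pi_\beta\le1$. Therefore
$$|E_1|^n|E_2|^{n-1}\le\kappa_n^{2n-1}(\Pi_\alpha\Pi_\beta)^{2n}\le\kappa_n^{2n-1}.$$
The same holds for every ordered pair of distinct indices. If $v=|E_i|$ is the largest of the measures, it follows that
\begin{equation}\label{delta}
\prod_j|E_j|^{\theta_j}\lesssim_n\min\{v,v^{-\delta}\},\qquad\delta=\frac{n-(2n-1)\theta_i}{n-1}.
\end{equation}
This is bounded when $\theta^*\le n/(2n-1)$.

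For the converse, let $\varepsilon$ be small, $E_1=\{s_1\le\varepsilon^{1-n},\ s_2\le\varepsilon\}$ and $E_j=\{s_1\le\varepsilon\}$ for $j\ge2$. By Weyl's inequalities any sum has $s_1\le k\varepsilon^{1-n}$ and $s_2\le k\varepsilon$, so $\Delta\le k^n$. By \eqref{svd}, $|E_1|\gtrsim_n\varepsilon^{-n(n-1)}$ and $|E_j|\gtrsim_n\varepsilon^{n^2}$. Letting $\varepsilon\to0$ in \eqref{main} forces $(n-1)\theta_1\le n(1-\theta_1)$. The same applies to each $\theta_j$.

Finally let $\theta^*<n/(2n-1)$, and take a maximising sequence of compact bi-invariant tuples with $\Delta\le1$. By \eqref{delta} all the measures are bounded above, and hence also below. By \eqref{ab} and \eqref{vol}, $|E_1||E_2|\le\kappa_n^2\beta_n$, so $\alpha_1\le\beta_{n-1}^{-1}\le\beta_n^{-(n-1)/n}$ is bounded. Thus the sets $E_1$, and likewise all the $E_j$, are uniformly bounded. A Hausdorff limit of a subsequence is an optimiser, by upper semicontinuity of the measure.
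\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $p=1$ and that the supremum is at most $1$. Approximating from below, we may also assume that $f=\max_it_i\chi_{E_i}$, where $t_1>\dots>t_m>0$ and $E_1\subset\dots\subset E_m$ are compact sets of positive measure, and similarly that $g=\max_lt_l'\chi_{F_l}$. The hypothesis then reads $t_it_l'\Delta(E_i,F_l)^{2n}\le1$ for all $i,l$. Apply Theorem \ref{rearr} to all these sets together. The hypothesis is preserved and the measures of the superlevel sets do not decrease, so we may take $f$ and $g$ bi-invariant.

The function $\tilde g(B)=g(B^{-1})|\det B|^{-2n}$ is bi-invariant, and $\int\tilde g=\int g$ because inversion has Jacobian $|\det B|^{-2n}$. For $a,b\in W$,
$$f(\diag a)\,\tilde g(\diag b)\le\prod_i(a_i+b_i^{-1})^{-2n}b_i^{-2n}=H(a^{1/2}b^{1/2})^2,$$
where $H(c)=\prod_i(1+c_i^2)^{-n}$. Lemma \ref{PL} gives $\int f\int g\le(\int H\,d\mu)^2=h_n^2$.

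For sharpness, apply the Cauchy--Binet formula and the Cauchy--Schwarz inequality to $A+B=(A\ \ I)\binom IB$. This gives
\begin{equation}\label{CB}
\det(A+B)^2\le\det(I+A^TA)\det(I+B^TB),
\end{equation}
with equality at $A=B=I$. So for the stated functions the supremum in \eqref{func} is $1$, and equality holds.
\end{proof}

\begin{proof}[Proof of Corollary D]
The upper bounds follow by taking $E_2=-E_1$ in \eqref{main} and characteristic functions in \eqref{func}. For $n=2$, Main Theorem (ii) gives $\mathcal G_2\le|\N|$, and $E=\N$ gives equality.

For $R\ge1$ the set $E_R=\{A:\det(I+A^TA)\le R\}$ satisfies $|E_R|\le\mathcal G_nR^n$, by \eqref{CB}. Hence for $t>0$,
$$h_n(t)=(n+t)\int_1^\infty|E_R|R^{-n-t-1}\,dR\le\frac{n+t}t\,\mathcal G_n.$$
The digamma function satisfies $\log x-1/x<\psi(x)<\log x$, so \eqref{hua} gives
$$-\frac{h_n'(0)}{h_n(0)}=\sum_{i=1}^n\Big(\psi\big(\tfrac{n+i}2\big)-\psi\big(\tfrac i2\big)\Big)\le\log\binom{2n}n+\sum_{i=1}^n\frac2i\le4n.$$
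By H\"older's inequality $\log h_n(t)$ is convex, so $h_n(1/n)\ge e^{-4}h_n$. Now take $t=1/n$.
\end{proof}

\section{Optimisers}

In this section $C(\theta)<\infty$, and optimisers are scaled so that $\Delta=1$. We use the following observation repeatedly. If $(E_j)$ is an optimiser, $\Delta(F_1,\dots,F_k)\le1$ and $|F_j|\ge|E_j|$ for all $j$, then $|F_j|=|E_j|$ for all $j$ and $(F_j)$ is an optimiser.

Given an optimiser, put
$$\Psi_j(A)=\sup\Big\{|\det(A+B)|:\ B\in\sum_{i\ne j}E_i\Big\}.$$
The set $\{\Psi_j\le1\}$ is bounded. Indeed, polynomials of degree $n$ which are uniformly bounded on a set of positive measure have bounded coefficients, and the entries of $A$ occur, up to sign, among the coefficients of $B\mapsto\det(A+B)$.

Replace $E_j$ by $\{\Psi_j\le1\}$ for $j=1,\dots,k$ in turn, recomputing $\Psi_j$ each time. This adds only null sets. Since the sets only grow, the resulting optimiser satisfies $E_j=\{\Psi_j\le1\}$ for all $j$. We call such an optimiser \emph{saturated}. Its sets are compact, and each $\Psi_j$ is locally Lipschitz and convex in each row.

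Fix a saturated optimiser, and write
$$O_j=\{\Psi_j<1\},\qquad\Omega_j=\{x:|E_j(x)|>0\},\qquad K_j(x)=(\Sy E_j)(x).$$
By Lemma \ref{sym}, $(\Sy E_j)$ is an optimiser with the same measures. Our aim is to show that $\Sy$ acts on the $E_j$ as an affine shear.

\begin{lemma}\label{reg}
We have $|E_j\setminus O_j|=0$, and $\Omega_j$ is open and connected. For $x\in\Omega_j$,
$$E_j(x)=c_j(x)+K_j(x),$$
where $c_j$ is locally Lipschitz. The norm $g_j(x,\cdot)$ with unit ball $K_j(x)$ is locally Lipschitz on $\Omega_j\times\R^n$.
\end{lemma}

\begin{proof}
Each fibre $E_j(x)$ is convex. If $\Psi_j(x,y)=1$, then some nonconstant affine function of $y$ attains its maximum over $E_j(x)$ at $y$. So the interior of $E_j(x)$ is exactly $O_j(x)$. It follows that $|E_j\setminus O_j|=0$ and that $\Omega_j$ is the projection of the open set $O_j$. Moreover $|E_j(x)|=|O_j(x)|$ is both upper and lower semicontinuous in $x$.

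Near a point of $\Omega_j$ there are $y_0$ and $\eta>0$ with $\Psi_j(x,y_0)\le1-\eta$. Let $C$ be a local Lipschitz constant of $\Psi_j$. If $y\in E_j(x)$ and $t=C|x-x'|/\eta\le1$, convexity gives $(1-t)y+ty_0\in E_j(x')$. Thus $E_j(x)$ is locally Lipschitz on $\Omega_j$ in the Hausdorff metric. Since $|\Sy E_j|=|E_j|$, the equality case of the Brunn--Minkowski inequality shows that $E_j(x)$ has a centre of symmetry for almost every $x\in\Omega_j$, and hence for every $x\in\Omega_j$. The assertions about $c_j$ and $g_j$ follow.

The fibres of $O_j$ are convex, so $\Omega_j$ is connected if and only if $O_j$ is. Saturate $(\Sy E_j)$. The fibre volumes of the new optimiser are continuous and agree a.e.\ with the old ones, so $\Omega_j$ is unchanged. Hence symmetrising and then saturating does not affect whether $O_j$ is connected. Do this for each of the $n$ rows in turn. Each step preserves the reflection symmetries already gained, so the final $\Psi_j$ is even and convex in every row. The final $O_j$ is then star-shaped about $0$, and so connected.
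\end{proof}

Let $\partial_j=\{(x,y):x\in\Omega_j,\ g_j(x,y)=1\}$, with the finite Borel measure
$$\sigma_j(Z)=|\{(x,ty):(x,y)\in Z,\ 0\le t\le1\}|.$$
Call $(x,y)\in\partial_j$ \emph{regular} if $g_j$ is differentiable at $(x,y)$ and $c_j$ is differentiable at $x$. By Rademacher's theorem and homogeneity in $y$, $\sigma_j$-almost every point is regular.

A \emph{contact tuple} consists of points $(x_i,y_i)\in\Sy E_i$, $1\le i\le k$, with
$$|\det(X,Y)|=1,\qquad X=\sum x_i,\quad Y=\sum y_i.$$
For such a tuple, one of $\pm\nu(X)$ is an outer normal to $K_i(x_i)$ at $y_i$.

\begin{lemma}\label{partner}
Let $i\ne j$, and let $Z\subset\partial_i$ be compact with $\sigma_i(Z)>0$. Then some contact tuple has its $i$-th member in $Z$ and its $j$-th member a regular point of $\partial_j$.
\end{lemma}

\begin{proof}
Suppose not. Add to $\Sy E_i$ the points $(x,ty)$ with $(x,y)\in Z$ and $1<t\le1+\varepsilon$. Its measure increases by at least $n\varepsilon\sigma_i(Z)$. Replacing $(x,y)$ by $(x,ty)$ changes the determinant of a sum by at most $C_1\varepsilon$.

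Let $V_\varepsilon\subset\Sy E_j$ be the set of $j$-th members of those tuples in $\prod_l\Sy E_l$ which have $i$-th member in $Z$ and $|\det(X,Y)|\ge1-C_1\varepsilon$. Removing $V_\varepsilon$ from $\Sy E_j$ restores the bound $\Delta\le1$. It therefore suffices to show that $|V_\varepsilon|=o(\varepsilon)$, since this contradicts optimality.

The sets $V_\varepsilon$ are compact and decrease, as $\varepsilon\downarrow0$, to a set $V_0$ containing no regular point. For small $\varepsilon$, the tuples defining $V_\varepsilon$ have $|\nu(X)|$ bounded below. Since $\Delta(\Sy E_1,\dots,\Sy E_k)=1$, every $y\in V_\varepsilon(x)$ lies within distance $C_2\varepsilon$ of the complement of $K_j(x)$. The $K_j(x)$ are convex and uniformly bounded, so $|V_\varepsilon(x)|\le C_3\varepsilon$ for all $x$. Also $|V_\varepsilon(x)|=0$ for $x\notin\Omega_j$.

Fix $x\in\Omega_j$ and $r>0$ with $B(0,r)\subset K_j(x)$. Then $1-C_2\varepsilon/r\le g_j(x,\cdot)\le1$ on $V_\varepsilon(x)$. Hence
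$$|V_\varepsilon(x)|\le\frac{nC_2\varepsilon}r\,\omega_\varepsilon(x),\qquad\omega_\varepsilon(x):=|K_j(x)\cap\R_+V_\varepsilon(x)|.$$
By compactness $\omega_\varepsilon(x)\to\omega_0(x)$. This limit is zero for almost every $x$, because the irregular points are $\sigma_j$-null. Dominated convergence gives $|V_\varepsilon|=o(\varepsilon)$.
\end{proof}

\begin{lemma}\label{first}
To each contact tuple one can associate a row vector $\lambda\in\R^{n-1}$ such that, whenever the $j$-th member is regular,
\begin{enumerate}
\item[(a)] $\nu(X)\cdot\big(Dc_j(x_j)\xi-\lambda\xi\big)=0$ for every $(n-1)\times n$ matrix $\xi$;
\item[(b)] $y_i$ is an extreme point of $K_i(x_i)$ for every $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z_i$ with $z_i\pm y_i\in E_i(x_i)$, taking $z_i=c_i(x_i)$ when $x_i\in\Omega_i$. Put $z=\sum z_i$. From $|\det(X,z\pm Y)|\le1=|\det(X,Y)|$ we get $\det(X,z)=0$. Hence $z=\lambda X$ for a unique $\lambda$.

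Suppose that the $j$-th member is regular. For small $\xi$ put
$$Y(\xi)=Y-y_j+\frac{y_j}{g_j(x_j+\xi,y_j)},\qquad z(\xi)=z-c_j(x_j)+c_j(x_j+\xi).$$
Both are differentiable at $0$. The matrices $(X+\xi,z(\xi)\pm Y(\xi))$ lie in $\sum E_l$, and their determinants have modulus $1$ at $\xi=0$. So both determinants have a critical point there, and so does their average
$$\det(X+\xi,z(\xi))=\nu(X+\xi)\cdot\big(c_j(x_j+\xi)-c_j(x_j)-\lambda\xi\big).$$
Here we have subtracted $\lambda(X+\xi)$ from the last row. This proves (a).

If $y_i\pm v\in K_i(x_i)$, then $(X+\xi,Y(\xi)\pm v)\in\sum\Sy E_l$. Taking $\xi=0$ gives $\det(X,v)=0$, so $v=\zeta X$ for a row vector $\zeta$. Again both determinants are critical at $\xi=0$, and so is half their difference,
$$\det(X+\xi,v)=-\nu(X+\xi)\cdot\zeta\xi.$$
Since $\nu(X)\ne0$, this forces $\zeta=0$ and $v=0$.
\end{proof}

\begin{lemma}\label{affine}
There are $\lambda\in\R^{n-1}$ and $b_j\in\R^n$ such that $c_j(x)=\lambda x+b_j$ on $\Omega_j$ for all $j$.
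\end{lemma}

\begin{proof}
Lemmas \ref{partner} and \ref{first}(b), with inner regularity of $\sigma_1$, show that $\sigma_1$-almost every point of $\partial_1$ belongs to a contact tuple and is extreme in its fibre. Hence for almost every $x\in\Omega_1$, the boundary points of $K=K_1(x)$ in almost every direction are regular, extreme, and members of contact tuples. Fix such an $x$.

These boundary points are dense in $\partial K$, so $K$ is the intersection of the supporting slabs with the corresponding normals $\nu(X)$. In particular these normals span $\R^n$. Write $Dc_1(x)\xi=\sum_i\xi_iM_i$, where the $\xi_i$ are the rows of $\xi$ and $M_i\in\M$. By Lemma \ref{first}(a), each of these normals is an eigenvector of every $M_i$.

Suppose that some $M_i$ is not scalar. Then the normals lie in the union of two complementary nonzero subspaces, so $K=K'\times K''$ in suitable linear coordinates. The extreme points of such a product lie in $\partial K'\times\partial K''$, which occupies a null set of directions. This contradicts the choice of $x$.

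Thus $Dc_1(x)\xi=\lambda(x)\xi$ for almost every $x$. For the components $c^{(l)}$ of $c_1$ this reads $\partial_{im}c^{(l)}=\lambda_i\delta_{lm}$, where $\partial_{im}=\partial/\partial x_{im}$. Given $i,i',m$, choose $l\ne m$, which is possible as $n\ge2$. In the sense of distributions,
$$\partial_{i'm}\lambda_i=\partial_{i'm}\partial_{il}c^{(l)}=\partial_{il}\partial_{i'm}c^{(l)}=0.$$
Since $\Omega_1$ is connected, $c_1(x)=\lambda^{(1)}x+b_1$. In the same way $c_j(x)=\lambda^{(j)}x+b_j$.

Finally, for $j\ne1$, Lemma \ref{partner} provides a contact tuple whose first and $j$-th members are both regular. By Lemma \ref{first}(a), $\lambda^{(1)}$ and $\lambda^{(j)}$ both equal the vector associated with that tuple.
\end{proof}

\begin{proof}[Proof of Main Theorem (iv)]
Existence was proved in Section 3. Take an optimiser, which we may assume saturated, and let $T_j$ be the centroid of $O_j$. By Lemma \ref{affine}, $O_j$ is invariant under the affine involution $(x,y)\mapsto(x,2\lambda x+2b_j-y)$. This map must fix $T_j$, and its linear part is left multiplication by a matrix independent of $j$.

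The same argument applies after multiplying all the sets on the left by an orthogonal matrix. So for each unit vector $u$ there is an involution $L_u\in\M$, with $(-1)$-eigenspace $\R u$, such that $L_u(O_j-T_j)=O_j-T_j$ for all $j$. The positive definite matrix
$$\Theta=\int_{O_1-T_1}AA^T\,dA$$
satisfies $L_u\Theta L_u^T=\Theta$. Let $P$ be the positive multiple of $\Theta^{1/2}$ with determinant $1$. Then $P^{-1}L_uP$ is the orthogonal reflection in the direction $P^{-1}u$, and all orthogonal reflections arise in this way. Hence $P^{-1}(O_j-T_j)$ is invariant under $O(n)$ acting on the left.

Transposing gives a corresponding matrix $Q$ on the right. Left and right multiplications commute, so the closure $G_j$ of $P^{-1}(O_j-T_j)Q^{-1}$ is bi-invariant. Moreover $PG_jQ+T_j$ is a subset of full measure of $E_j$.

Put $T=P^{-1}(\sum T_j)Q^{-1}$. Then $|\det(G+T)|\le1$ for all $G\in\sum G_j$. Since $|G_j|=|E_j|$, inequality \eqref{main} provides $G\in\sum G_j$ with $|\det G|\ge1$. By bi-invariance we may align the singular vectors of $G$ with those of $T$. This gives
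$$\prod_i\big(s_i(G)+s_i(T)\big)\le1\le\prod_is_i(G).$$
Therefore $T=0$, and $(G_j)$ is an optimiser.
\end{proof}

\begin{proof}[Proof of Main Theorem (iii)]
The sets described are optimisers, because $\Delta$ is unchanged by taking closures and the ratio of the two sides of \eqref{main} is invariant under the maps $E_j\mapsto PE_jQ+T_j$ with $\sum T_j=0$.

Conversely, by (iv) and Theorem \ref{inv}, such a map takes any optimiser to one with $E_j=\theta_j\N$ up to null sets. Then $\overline{E_j}\supset\theta_j\N$ and $\Delta=n^{-n}$. Suppose that some $A\in E_1$ has nuclear norm $t>\theta_1$, and write $A=U(\diag a)V$ with $a\in\overline W$ and $U,V\in O(n)$. Since $\theta_1\le1/n$, the matrix
$$B=U\Big(\frac In-\frac{\theta_1}t\diag a\Big)V$$
lies in $(1-\theta_1)\N\subset\sum_{j\ge2}\overline{E_j}$. But $|\det(A+B)|>n^{-n}$, a contradiction. So $E_1\subset\theta_1\N$, and likewise $E_j\subset\theta_j\N$ for every $j$.
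\end{proof}

\begin{proof}[Proof of Corollaries A and B]
Take $k=n$ and $\theta_j=1/n$ in the Main Theorem. This gives $\mathcal C_n=|\N|^{1/n}$. The choice $E_j=\lambda_jE$ gives \eqref{chenA} with the same constant, and equality holds for $E=\N$ and $\lambda_j=1$.

For convex $K$, the sets $E_j=K/n$ have sum $K$. This gives \eqref{chenB} with constant $n^n|\N|^{1/n}$, and equality holds for $K=P\N Q$. Conversely, if a convex body $K$ gives equality, then (iii) yields $K=P\N Q+nT_j$ for every $j$. The $T_j$ are therefore equal, and since their sum is zero they vanish.
\end{proof}

\end{document}
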